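# First-order and re-entrant symmetry breaking of Kerr solitons in fractional dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze spontaneous symmetry breaking (SSB) of solitons in the nonlinear fractional Schrödinger equation with self-focusing cubic nonlinearity and a symmetric double-well potential. Numerical work on this model concluded that the SSB bifurcation is always supercritical. We prove that it can be subcritical at every Lévy index $1\le\alpha<2$. For the same two-Gaussian potential, with narrow and weak wells, we find a tricritical line in $\alpha$, below which the asymmetric solitons branch backward and are unstable. At $\alpha=1$, the ground state jumps from a symmetric to an asymmetric shape before the bifurcation point is reached. For each $1<\alpha<2$, we construct a double well with a subcritical bifurcation, and double wells in which the symmetric soliton loses and recovers its stability arbitrarily many times. The two-Gaussian results rest on an integral representation of the free soliton at $\alpha=1$, whose closed form is not known.

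## I. Introduction

A self-focusing beam in a symmetric double-well waveguide tends to concentrate in one well when its power is large enough. This spontaneous symmetry breaking (SSB) is a basic effect in nonlinear optics and in Bose–Einstein condensates [1]. It may proceed through a supercritical pitchfork, with a continuous growth of the asymmetry, or through a subcritical one, which is associated with jumps and bistability. For the ordinary nonlinear Schrödinger equation, the bifurcation was established rigorously in Refs. [2,3]. With distant wells it is supercritical in Kerr media, and becomes subcritical only for a nonlinearity $|\Psi|^{2p}\Psi$ with $p>(3+\sqrt{13})/2$ [3,4].

Fractional diffraction, characterized by a Lévy index $\alpha$, originates in quantum mechanics [5] and can be emulated in optical cavities [6]. Li, Malomed, and Mihalache [7] computed soliton families of the nonlinear fractional Schrödinger equation (NLFSE) with a cubic term and two Gaussian wells. Scanning $1\le\alpha\le2$, they concluded that the pitchfork is always supercritical and that the asymmetric solitons are stable. Later work, reviewed in Ref. [8], addressed competing nonlinearities [9] and dual-core fractional couplers, where a subcritical bifurcation was found numerically [10]. With ordinary diffraction, a switch between the two types is known for wells that also carry the nonlinearity [11]. We know of no previous example of subcritical or repeated SSB in the one-component NLFSE with a uniform Kerr term and a linear double well.

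Here we prove that both occur. In particular, the supercritical scenario is not universal even for the potential of Ref. [7]. All arguments are analytical. Section II presents the model and its reduction to a function of two variables. Section III contains the results: the shape of the free soliton at $\alpha=1$, the tricritical line (Theorem 1), the jump of the ground state (Theorem 2), and the constructions for all $1<\alpha<2$ (Theorem 3). Section IV is a summary.

## II. The model and methods

### A. The nonlinear fractional Schrödinger equation

In the notation of Ref. [7], the self-focusing NLFSE is
$$
i\Psi_\zeta-\tfrac12|D|^\alpha\Psi+V(\xi)\Psi+|\Psi|^2\Psi=0,\qquad |D|^\alpha\equiv(-\partial_\xi^2)^{\alpha/2}. \tag{1}
$$
Solitons $\Psi=e^{i\beta\zeta}\psi(\xi)$ with real $\psi$ satisfy
$$
\tfrac12|D|^\alpha\psi+\beta\psi-V\psi-\psi^3=0. \tag{2}
$$
They are critical points of $H+\beta P$, where
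$$
P=\int|\psi|^2d\xi,\qquad H=\tfrac12\langle\psi,|D|^\alpha\psi\rangle-\int V|\psi|^2d\xi-\tfrac12\int|\psi|^4d\xi. \tag{3}
$$
The asymmetry is measured by $\Theta=(P_L-P_R)/P$, with $P_{L,R}$ the powers on the two half-lines.

A *ground state* is a global minimizer of $H$ at fixed $P$. We call a soliton *stable* if it is a nondegenerate local minimizer of $H$ at fixed $P$, modulo the phase. This excludes growing modes, and implies orbital stability for solutions that conserve $H$ and $P$. We call it *unstable* if the linearization of Eq. (1) has a real positive growth rate.

We write $V=\delta U$, where $\delta>0$ and $U$ is an even Schwartz function. We say that $U$ is a *double well* if $U'>0$ on $(0,\xi_m)$ and $U'<0$ on $(\xi_m,\infty)$, for some $\xi_m>0$. The choice made in Ref. [7] is
$$
V=V_0\left[e^{-(\xi+\xi_0)^2/W_0^2}+e^{-(\xi-\xi_0)^2/W_0^2}\right]. \tag{4}
$$
Rescaling $\xi$, $\zeta$, and $\Psi$ so that the Gaussians are centered at $\pm1$ turns it into $\delta U_d$, where
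$$
U_d=\frac{d}{\sqrt\pi}\left[e^{-d^2(\xi+1)^2}+e^{-d^2(\xi-1)^2}\right],\qquad d=\frac{\xi_0}{W_0},\qquad \delta=\sqrt\pi\,V_0W_0\,\xi_0^{\alpha-1}. \tag{5}
$$

We use the following results of Refs. [12,13]. For $1/2<\alpha<2$, the equation
$$
|D|^\alpha Q+Q=Q^3 \tag{6}
$$
has exactly one positive even solution for which $|D|^\alpha+1-3Q^2$ has a single negative eigenvalue. The kernel of this operator is spanned by $Q'$. The function $Q(y)$ decreases strictly in $|y|$ and is $O(|y|^{-1-\alpha})$. Up to symmetries, it is the only optimizer of the corresponding Gagliardo–Nirenberg inequality. Iterating Eq. (6) shows that $Q$ belongs to every Sobolev space $H^n$.

Set $\rho=Q^2$, $N=\int\rho\,dy$, and $t=(2\beta)^{1/\alpha}$. The free solitons and their power are
$$
\varphi_{\beta,a}(\xi)=\sqrt\beta\,Q\big(t(\xi-a)\big),\qquad P_0=\frac{N\beta}{t},\qquad \frac{dP_0}{d\beta}=\frac{\alpha-1}{\alpha}\,\frac Nt. \tag{7}
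$$
A free soliton feels the averaged potential
$$
G(t,a)=t\int U(\xi)\,\rho\big(t(\xi-a)\big)\,d\xi=\int U(a+y/t)\,\rho(y)\,dy. \tag{8}
$$

### B. The reduction method

We apply the Lyapunov–Schmidt method in the manner of Ref. [14], together with the standard stability criteria [15]. Subscripts on $S$, $G$, and $\mathcal G$ denote partial derivatives.

**Lemma 1.** *Let $(\beta,a,\alpha)$ range over a compact set, with $\beta>0$ and $1/2<\alpha<2$, and let $\delta$ be small. There are real functions $\psi_{\beta,a}=\varphi_{\beta,a}+O(\delta)$ in $H^2$ and a function*
$$
S=S_0(\beta)-\delta\,\mathcal G(\beta,a;\alpha,\delta),\qquad S_0'=P_0,\qquad \mathcal G|_{\delta=0}=\frac\beta t\,G(t,a), \tag{9}
$$
*with $\mathcal G$ even in $a$ and smooth in all four variables, such that the following holds.*

*(i) The real solutions of Eq. (2) in a fixed $H^2$ neighborhood of the free solitons are exactly the $\psi_{\beta,a}$ with $S_a=0$. They are positive, have power $P=S_\beta$, and are symmetric if and only if $a=0$.*

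*(ii) Such a soliton is stable if the Hessian of $S(\beta,a)$ is positive definite. It is unstable if $S_{aa}<0$, or if $S_{aa}>0$ and the Hessian has a negative determinant.*

*Proof.* Let $L_-=\frac12|D|^\alpha+\beta-V-\psi^2$ and $L_+=L_--2\psi^2$. Zero is the simple, isolated, lowest eigenvalue of $L_-$ at a free soliton. Since $L_-\psi=0$, the same is true at any nearby solution, which is therefore positive.

The resolvent $(\frac12|D|^\alpha+\beta)^{-1}$ is smooth in $(\alpha,\beta)$ as an operator on each $H^n$. We apply it to Eq. (2) before using the implicit function theorem. At $\delta=0$, this theorem continues $\varphi_{\beta,0}$ smoothly in $(\alpha,\beta)$ among even functions. The continuation is positive, and $L_+$ keeps one negative eigenvalue, because translation invariance pins the next one at zero. By uniqueness, the continuation coincides with $\varphi_{\beta,0}$. Thus $\varphi_{\beta,a}$ is smooth in all its parameters.

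Put $\chi=\partial_a\varphi_{\beta,a}$, and solve for $(\psi,\gamma)\in H^2\times\mathbb R$ the system
$$
\tfrac12|D|^\alpha\psi+\beta\psi-\delta U\psi-\psi^3=\gamma\chi,\qquad\langle\psi,\chi\rangle=0. \tag{10}
$$
At $\delta=0$, the linearization about $(\varphi_{\beta,a},0)$ is Fredholm of index zero. It is injective because $\ker L_+=\operatorname{span}\chi$. Hence there is a locally unique smooth solution $\psi_{\beta,a}$, and $\psi_{\beta,-a}(\xi)=\psi_{\beta,a}(-\xi)$. Define $S=(H+\beta P)[\psi_{\beta,a}]$. Then Eq. (9) holds because $\varphi_{\beta,a}$ is a critical point at $\delta=0$.

We have $S_a=2\gamma\langle\chi,\partial_a\psi\rangle$, where the scalar product is positive. So $S_a=0$ is equivalent to $\gamma=0$, and in that case $S_\beta=P$. Every function close to the free solitons satisfies the constraint in Eq. (10) for a suitable $a$. The map $a\mapsto\psi_{\beta,a}$ is $C^1$-close to an embedding, hence injective. This proves (i).

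At a solution, differentiation of Eq. (10) gives $L_+\partial_a\psi=(\partial_a\gamma)\chi$. The quadratic form of $L_+$ therefore splits between $\partial_a\psi$, on which it equals $S_{aa}/2$, and $\chi^\perp$, on which it is nondegenerate with one negative direction. So $L_+$ has two negative eigenvalues if $S_{aa}<0$, and one if $S_{aa}>0$. In the latter case,
$$
-2\langle L_+^{-1}\psi,\psi\rangle=\frac{dP}{d\beta}=S_{\beta\beta}-\frac{S_{a\beta}^2}{S_{aa}}.
$$
By the Vakhitov–Kolokolov criterion [15], $L_+$ is positive definite on $\psi^\perp$ in the first case of (ii), which means stability. In the other two cases it has a negative direction in $\psi^\perp$. Then $\langle v,L_+v\rangle/\langle v,L_-^{-1}v\rangle$ attains a negative minimum $-\lambda^2$ on $\psi^\perp$. The minimizer obeys $L_-L_+v=-\lambda^2v$, so $\lambda>0$ is a growth rate. ∎

Suppose now that, at a point $(\beta_{\rm cr},0)$, we have $S_{aa}=0$, $S_{aa\beta}<0$, $S_{\beta\beta}>0$, and $S_{aaaa}\ne0$. The symmetric soliton then loses its stability as its power grows through $P_{\rm cr}$. Solving $S_a/a=0$ gives the asymmetric branch, $\beta-\beta_{\rm cr}=S_{aaaa}a^2/(6|S_{aa\beta}|)+O(a^4)$. Along it,
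$$
P-P_{\rm cr}=\frac{\Delta\,a^2}{6|S_{aa\beta}|}+O(a^4),\qquad \Delta\equiv S_{\beta\beta}S_{aaaa}-3S_{aa\beta}^2. \tag{11}
$$
On the same branch, $S_{aa}=S_{aaaa}a^2/3+O(a^4)$, and the Hessian determinant is $\Delta a^2/3+O(a^4)$. Lemma 1 thus gives two cases:

- If $\Delta>0$, the pitchfork is *supercritical*: the asymmetric solitons emerge at $P>P_{\rm cr}$ and are stable.
- If $\Delta<0$, it is *subcritical*: they emerge at $P<P_{\rm cr}$ and are unstable.

## III. Analytical results

### A. The shape of the free soliton at $\alpha=1$

At $\alpha=1$ we have $dP_0/d\beta=0$. The two terms of $\Delta$ are then of the same order in $\delta$, and the sign of $\Delta$ depends on the precise shape of $\rho$. The next lemma provides the information we need. Its proof uses Lewy's idea of continuing a harmonic function by means of an ordinary differential equation [16]. Amick and Toland used a related complex-variable formulation for the exactly solvable quadratic nonlinearity [17].

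**Lemma 2.** *For $\alpha=1$, there are $\ell>0$ and a probability measure $\nu$ on $[0,1]$ such that*
$$
\rho(y)=\rho(0)\int_{[0,1]}\frac{d\nu(b)}{(1+y^2/\ell^2)(1+by^2/\ell^2)}. \tag{12}
$$

*Proof.* Let $u(x,y)=e^{-x|D|}Q(y)$, $x\ge0$, be the Poisson extension of $Q$. The function $J=u_x-iu_y$ is holomorphic in $z=x+iy$ for $x>0$. It is bounded and smooth up to $x=0$, where $J=Q-Q^3-iQ'$. Since $Q$ is even and strictly decreasing in $|y|$, the Poisson formula gives
$$
\operatorname{Im}J>0\quad(x,y>0),\qquad J(x)<0\quad(x>0,\ y=0).
$$
On each horizontal line, solve
$$
q_x=q^3-q+J(x+iy),\qquad q|_{x=0}=Q(y). \tag{13}
$$
The quantity $\omega=q_y-iq_x$ vanishes at $x=0$ and obeys $\omega_x=(3q^2-1)\omega$. Hence $\omega=0$, and $q$ is holomorphic in the interior of its domain of existence. For $q=R+iI$, Eq. (13) reads
$$
I_x=(3R^2-I^2-1)I+\operatorname{Im}J,\qquad R_x=(R^2-3I^2-1)R+\operatorname{Re}J. \tag{14}
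$$

*Step 1: absence of blow-up.* Consider a line on which $\operatorname{Im}J\ge0$. Once $I$ is positive, it stays positive. Suppose that $|q|\to\infty$ as $x\uparrow x_1$, and put $\sigma=x_1-x$. The identity $(q^{-2})_x=-2+2q^{-2}-2Jq^{-3}$ gives $q^{-2}=2\sigma+O(\sigma^2)$. Thus $|R|\to\infty$ and $I\to0$. But Eq. (14) then makes the positive function $I$ increase near $x_1$, which is a contradiction.

It follows that $q$ is holomorphic in the quadrant $\Omega=\{x>0,\ y>0\}$, where $0<\arg q<\pi$.

*Step 2: the first singularity.* On $y=0$, the solution is real on a maximal interval $[0,\ell)$. There $q_x=I_y\ge0$, so $q\ge Q(0)>0$. If $\ell$ were infinite, the bounded harmonic function $\arg q$ would vanish on all of $\partial\Omega$, and hence in $\Omega$. So $\ell<\infty$, and $q\to+\infty$ as $x\uparrow\ell$.

With $v=1/q$ as the independent variable, Eq. (13) becomes
$$
\frac{dz}{dv}=-\frac{v}{1-v^2+J(z)v^3},\qquad z(0)=\ell .
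$$
This problem is regular, and its analytic solution is $\ell-z=v^2/2+O(v^4)$. Therefore $v$ is an analytic function of $\sqrt{\ell-z}$. By the identity theorem, in $\Omega$ near $\ell$,
$$
q=[2(\ell-z)]^{-1/2}\big(1+O(|\ell-z|)\big).
$$

*Step 3: boundary values for $x>\ell$.* By Step 2, the boundary values from above satisfy $I\to+\infty$ and $R\to0$ as $x\downarrow\ell$. By Step 1, this solution of Eq. (13) continues along all of $(\ell,\infty)$, with $I>0$. By continuous dependence on $y$, it remains the boundary value of $q$. Since $J<0$ on this line, Eq. (14) gives $R_x<0$ whenever $0\le R\le1$. Hence $R\le0$ throughout, so that $\pi/2\le\arg q<\pi$ on $(\ell,\infty)$.

*Step 4: the representation.* The function $\theta=\arg(\ell^2-z^2)+2\arg q$ is bounded and harmonic in $\Omega$. It vanishes on the imaginary half-axis and on $[0,\ell)$. On $(\ell,\infty)$ it equals $2\arg q-\pi\in[0,\pi)$. The maximum principle for bounded harmonic functions allows the two exceptional boundary points $\ell$ and $\infty$, and yields $0\le\theta\le\pi$.

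Regard $(\ell^2-z^2)q^2$ as a function $F$ of $Z=\ell^2-z^2$. It is holomorphic for $\operatorname{Im}Z<0$, has $\operatorname{Im}F\ge0$ there, and has continuous positive boundary values for $Z>0$. By reflection, it extends to $\mathbb C\setminus(-\infty,0]$. These properties characterize Stieltjes functions [18, Chap. 7], that is,
$$
F(Z)=c+\int_{[0,\infty)}\frac{dm(\tau)}{Z+\tau},\qquad c\ge0,\quad m\ge0 .
$$
Setting $z=iy$ and $b=\ell^2/(\ell^2+\tau)$ gives Eq. (12), with $c$ producing an atom at $b=0$. ∎

**Lemma 3.** *For $\alpha=1$, the function $\rho''$ has exactly one positive zero $y_*$, and is negative on $[0,y_*)$. At $y=y_*$,*
$$
\rho'''>0,\qquad\rho''''<0,\qquad 3y\,(\rho''')^2>2\rho'\rho'''',\qquad 2(\rho+y\rho')\le\rho. \tag{15}
$$

*Proof.* Write $\rho=f(s)$ with $s=y^2>0$, and put $\mu_j=(-s)^jf^{(j)}(s)/j!$ and $p=s/(\ell^2+s)$. Expand $f(s-s\tau)$ in powers of $\tau$, using Eq. (12) and the variable $v=bs/(\ell^2+bs)\le p$. This gives a positive measure $m$ on $[0,p]$ such that
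$$
\mu_j=\int\sum_{i=0}^jp^{j-i}v^i\,dm(v)=(j+1)\int\!\!\int_0^1\big[\vartheta p+(1-\vartheta)v\big]^j\,d\vartheta\,dm(v).
$$
Let $m_j=\int v^jdm$. Then $\mu_{j+1}=p\mu_j+m_{j+1}$ and $m_{j+1}\le pm_j$, so
$$
\mu_j^2-\mu_{j-1}\mu_{j+1}=\mu_jm_j-\mu_{j-1}m_{j+1}\ge0 .
$$
The double integral and the Cauchy–Schwarz inequality give a bound in the opposite direction. Together, for $j\ge1$,
$$
\frac{j(j+2)}{(j+1)^2}\,\mu_j^2\le\mu_{j-1}\mu_{j+1}\le\mu_j^2. \tag{16}
$$
By the chain rule,
$$
\begin{aligned}
y\rho'&=-2\mu_1, & y^2\rho''&=8\mu_2-2\mu_1,\\
y^3\rho'''&=24\mu_2-48\mu_3,\qquad & y^4\rho''''&=24\mu_2-288\mu_3+384\mu_4.
\end{aligned} \tag{17}
$$

Since $\rho''(0)<0$ and $\rho>0$, the function $\rho''$ has a positive zero. At any such zero, $\mu_1=4\mu_2$. With $r=\mu_3/\mu_2$, Eq. (16) then gives
$$
\tfrac29\le r\le\tfrac14,\qquad \tfrac{15}{16}r^2\le\mu_4/\mu_2\le r^2,\qquad\mu_0\le4\mu_1 .
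$$
Thus $y^3\rho'''=24\mu_2(1-2r)>0$, which also shows that the zero is unique. Next, $y^4\rho''''\le24\mu_2(1-12r+16r^2)<0$. Furthermore,
$$
\begin{aligned}
y^5\big[3y(\rho''')^2-2\rho'\rho''''\big]&\ge192\mu_2^2\big[9(1-2r)^2-2(12r-1-15r^2)\big]\\
&=192\mu_2^2\,(11-60r+66r^2)\ge24\mu_2^2>0,
\end{aligned}
$$
because the last polynomial decreases to $1/8$ at $r=1/4$. Finally, $2(\rho+y\rho')=2\mu_0-4\mu_1\le\mu_0=\rho$. ∎

### B. The tricritical line for two Gaussian wells

In this subsection and the next, $U=U_d$, and $\rho$, $N$, and $G$ are taken at $\alpha=1$.

**Theorem 1.** *Fix $t_2>y_*$. There is $d_0$ such that, for each $d\ge d_0$ and each sufficiently small $t_1>0$, there is $\varepsilon>0$ with the following properties for $1\le\alpha\le1+\varepsilon$ and $0<\delta\le\varepsilon$.*

*The family of symmetric solitons $\psi_{\beta,0}$ with $t_1\le2\beta\le t_2$ has exactly one SSB point, $\beta_{\rm cr}$. It is stable for $\beta<\beta_{\rm cr}$ and unstable for $\beta>\beta_{\rm cr}$. The pitchfork is subcritical for $1\le\alpha<\alpha_{\rm tr}$ and supercritical for $\alpha>\alpha_{\rm tr}$, where*
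$$
\alpha_{\rm tr}=1+\Lambda_d\,\delta+O(\delta^2),\qquad \Lambda_d=\frac{2t\,(3G_{aat}^2-G_{tt}G_{aaaa})}{N\,|G_{aaaa}|}\bigg|_{(t_{\rm cr},0)}>0. \tag{18}
$$
*Here $t_{\rm cr}$ is the only zero of $G_{aa}(t,0)$ in $(0,t_2]$. As $d\to\infty$, $t_{\rm cr}\to y_*$ and*
$$
\Lambda_d\to\frac{4y\,[3y(\rho''')^2-2\rho'\rho'''']}{N\,|\rho''''|}\bigg|_{y=y_*}>0. \tag{19}
$$

*Proof.* As $d\to\infty$, $U_d$ tends to two unit point masses at $\xi=\pm1$, and its moments stay bounded. All derivatives of $\rho$ are bounded. Hence $G$ converges with all its derivatives, locally uniformly, to $t[\rho(t-ta)+\rho(t+ta)]$. Moreover, at $a=0$,
$$
t^{-3}G_{aa}=\int U_d\,\rho''(t\xi)\,d\xi\to2\rho''(t)\quad\text{in }C^1[0,t_2],
$$
$$
t^{-1}G_{tt}=\int U_d\left[\frac{2\xi\rho'(t\xi)}{t}+\xi^2\rho''(t\xi)\right]d\xi\to\frac{4\rho'(t)}{t}+2\rho''(t)\quad\text{uniformly on }(0,t_2].
$$
By Lemma 3, for large $d$ the function $G_{aa}(t,0)$ has a single, simple zero $t_{\rm cr}$ in $(0,t_2]$. It changes sign there from negative to positive, and $G_{tt}<0$ on $(0,t_{\rm cr}]$. At $(t_{\rm cr},0)$, with the right-hand sides evaluated at $y_*$,
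$$
G_t\to2(\rho+y\rho'),\quad G_{tt}\to4\rho',\quad G_{aat}\to2y^3\rho''',\quad G_{aaaa}\to2y^5\rho''''. \tag{20}
$$
Thus, by Eq. (15), $G_{aaaa}<0$ and $3G_{aat}^2>G_{tt}G_{aaaa}$ for large $d$. This also proves Eq. (19).

Fix such a $d$. At $(\alpha,\delta)=(1,0)$, we have $\mathcal G=\frac12G(2\beta,a)$. For nearby $(\alpha,\delta)$, the function $S_{aa}(\beta,0)=-\delta\mathcal G_{aa}$ therefore has one simple zero $\beta_{\rm cr}(\alpha,\delta)$, which depends smoothly on the parameters. At this zero, $S_{aa\beta}<0$ and $S_{aaaa}>0$. For $\alpha\ge1$ and $\beta\le\beta_{\rm cr}$, we also have $S_{\beta\beta}=P_0'-\delta\mathcal G_{\beta\beta}>0$. Since $S_{a\beta}=0$ at $a=0$, Lemma 1 gives the stability statements.

Finally, at $\beta=\beta_{\rm cr}$,
$$
\frac\Delta\delta=-P_0'\,\mathcal G_{aaaa}-\delta\left(3\mathcal G_{aa\beta}^2-\mathcal G_{\beta\beta}\mathcal G_{aaaa}\right).
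$$
This is a smooth function of $(\alpha,\delta)$ that vanishes at $(1,0)$. By Eq. (7), its linear part there is
$$
(\alpha-1)\frac{N|G_{aaaa}|}{2t_{\rm cr}}-\delta\left(3G_{aat}^2-G_{tt}G_{aaaa}\right).
$$
The implicit function theorem yields the curve (18), with $\Delta<0$ below it and $\Delta>0$ above it. ∎

### C. The jump of the ground state

At $\alpha=1$, all free solitons have the same power, $P_*=N/2$. We put $P=P_*-\delta\kappa$, and show that the true energy minimizers undergo a first-order transition.

**Theorem 2.** *Let $\alpha=1$, and let $d$ be sufficiently large. There are constants $0<\kappa_1<\kappa_2$ and $c>0$ such that, for every sufficiently small $\delta$, there is a power $P_J$ with*
$$
P_*-\delta\kappa_2<P_J<P_*-\delta\kappa_1<P_{\rm cr}-c\,\delta
$$
*and the following properties.*

*(i) For $P_*-\delta\kappa_2\le P<P_J$, all ground states are symmetric. They belong to the stable part of the family in Theorem 1.*

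*(ii) At $P=P_J$, a symmetric ground state coexists with a mirror pair of asymmetric ground states having $|\Theta|\ge c$.*

*(iii) At $P=P_*-\delta\kappa_1$, all ground states are asymmetric, although the symmetric soliton is still stable.*

*Proof. Step 1: the reduced energy.* Define $e_\kappa(t,a)=\kappa t-G(t,a)$. There is a constant $C_0$ such that $G(t,0)\le C_0$ for all $t>0$ and $d\ge1$. Indeed, $U_d$ is uniformly bounded on $|\xi|\le1/2$, while $t\rho(t\xi)\le2\sup|y|\rho(y)$ outside this interval.

Fix $\kappa_1\in(\rho(y_*),\rho(0))$ and $t_2>\max(y_*,C_0/\kappa_1)$. By Eqs. (15) and (20), for large $d$,
$$
G_t(t_{\rm cr},0)<\kappa_1. \tag{21}
$$
Let $\kappa_1\le\kappa\le\kappa_2<2\rho(0)$. Then $\inf e_\kappa<0$, because $G/t\to2\rho(0)$ as $t\to0$. Also $G\le2\rho(0)t$, $G\le N\max U_d$, and $G\to0$ as $|a|\to\infty$. Hence minimizers exist, and they form a compact set of triples $(\kappa,t,a)$. They have three properties.

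(A) *At $\kappa=\kappa_1$, no minimizer has $a=0$.* Choose $\tau>0$ so small that $\pi^{-1/2}\int e^{-x^2}\rho(\tau x)\,dx>\kappa_1$. Then $e_{\kappa_1}(\tau d,1)\to-\infty$ as $d\to\infty$, whereas $e_{\kappa_1}(t,0)\ge-C_0$. We now fix a large $d$.

(B) *If $\kappa_2$ is close to $2\rho(0)$, every minimizer at $\kappa_2$ has $a=0$.* The inequality $e_{\kappa_2}<0$ means that $\int U_d\,\rho(t(\xi-a))\,d\xi>\kappa_2$. This forces $t\to0$ and $ta\to0$ as $\kappa_2\to2\rho(0)$. Then $G_{aa}=t^3\int U_d\,\rho''(t(\xi-a))\,d\xi$ is negative between $0$ and $a$. So $G_a=0$ implies $a=0$. We fix such a $\kappa_2$.

(C) *Every minimizer with $a=0$ has $t<t_{\rm cr}$ and $G_{aa}<0$.* Negativity of $e_\kappa$ gives $t<C_0/\kappa_1<t_2$. Minimality gives $G_{aa}\le0$, hence $t\le t_{\rm cr}$. It also gives $G_t=\kappa$, so Eq. (21) excludes equality.

*Step 2: the ground states.* We use a near-critical variational argument of the type employed in Ref. [19]. Put $T=\langle\psi,|D|\psi\rangle$ and $H_0=\frac12(T-\int|\psi|^4)$. The sharp Gagliardo–Nirenberg inequality [12] states that
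$$
H_0\ge\tfrac12\,(1-P/P_*)\,T. \tag{22}
$$
At $P=P_*$, equality holds only for the $\varphi_{\beta,a}$, up to a phase. For them, $T=tP_*$. At $P=P_*-\delta\kappa$, Eq. (22) and the trial functions $(P/P_*)^{1/2}\varphi_{\beta,a}$ give, respectively,
$$
\frac H\delta\ge\frac{\kappa T}{2P_*}-\int U_d|\psi|^2d\xi,\qquad \frac{\inf H}{\delta}\le\frac{P}{2P_*}\min e_\kappa<0. \tag{23}
$$
Thus near-minimizers $\psi_n$ have bounded $T$, and $\int U_d|\psi_n|^2$ is bounded away from zero. Both bounds are uniform for small $\delta$. A subsequence converges weakly in $H^{1/2}$ to some $\psi\ne0$. By the Brezis–Lieb lemma [20], $H_0(\psi_n)=H_0(\psi)+H_0(\psi_n-\psi)+o(1)$. Both terms are nonnegative by Eq. (22).

For fixed $\delta$, it follows that $H(\psi)\le\inf H<0$. Since $H(\lambda\psi)\le\lambda^2H(\psi)$ for $\lambda>1$, the limit $\psi$ must carry the full power. The convergence is then strong in $L^2$ and $L^4$, and hence in $H^{1/2}$. So ground states exist. The same argument shows that they form a compact set as $\kappa$ varies over $[\kappa_1,\kappa_2]$. They are nonnegative up to a constant phase, since otherwise passing to $|\psi|$ would lower $T$.

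Now take nonnegative ground states with $\delta_n\to0$ and $\kappa_n\to\kappa$. Then $H_0(\psi_n)\to0$, so $H_0(\psi)=0$. By Eq. (22), $\psi$ has power $P_*$ and equals some $\varphi_{\beta,a}$, and the convergence is again strong. Passing to the limit in Eq. (23) shows that $(t,a)$ minimizes $e_\kappa$. Multiplying Eq. (2) by $\psi_n$ and integrating shows that the propagation constants converge to $\beta$. Applying the resolvent to Eq. (2) twice upgrades the convergence to $H^2$.

Therefore, for small $\delta$, each ground state is one of the solitons of Lemma 1, with $(\kappa,t,a)$ close to the set of minimizers from Step 1.

*Step 3: coexistence.* By (C), $S_{aa}>0$ near the minimizers with $a=0$, so $S_a=0$ forces $a=0$ there. By compactness, every ground state has either $a=0$ or $|a|\ge a_0$, with $a_0>0$ independent of $\delta$. In the second case, $|\Theta|\ge c$.

Let $\mathcal A$ and $\mathcal B$ be the sets of $\kappa\in[\kappa_1,\kappa_2]$ that admit a symmetric and an asymmetric ground state, respectively. They are closed, and they cover the interval. By (A) and (B), $\kappa_1\notin\mathcal A$ and $\kappa_2\notin\mathcal B$. Hence $\kappa_J=\max\mathcal B$ belongs to both sets and lies strictly inside the interval. Put $P_J=P_*-\delta\kappa_J$.

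By (C), the symmetric ground states lie on the stable part of the family in Theorem 1. The power increases along that part up to
$$
P_{\rm cr}=P_*-\delta\,G_t(t_{\rm cr},0)+O(\delta^2).
$$
Together with Eq. (21), this gives all the assertions. ∎

### D. Subcritical and re-entrant bifurcations for all $1<\alpha<2$

Away from $\alpha=1$, a different mechanism is provided by the algebraic tail of the soliton.

**Theorem 3.** *Fix $1<\alpha<2$.*

*(i) For every sufficiently small $\eta>0$, the double well $U=(1+\eta\xi^4)e^{-\xi^8}$ has the following property. For all small $\delta$, the symmetric soliton loses its stability, as its power grows, through a subcritical pitchfork.*

*(ii) For every $n$, there are a double well $U$ and numbers $\beta_1<\dots<\beta_{2n}$ with the following property for all small $\delta$. The power of $\psi_{\beta,0}$ increases on $[\beta_1,\beta_{2n}]$. This soliton is stable at $\beta_1,\beta_3,\dots$ and unstable at $\beta_2,\beta_4,\dots$. Asymmetric solitons bifurcate from it in each interval $(\beta_j,\beta_{j+1})$.*

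*Proof.* We first find two terms of the tail. Equation (6) reads $Q=K*Q^3$, where $K$ is the kernel of $(|D|^\alpha+1)^{-1}$. Rotating the contour in its Fourier integral gives the known formula for the Linnik density [21],
$$
K(y)=\frac{\sin(\pi\alpha/2)}{\pi}\int_0^\infty\frac{\tau^\alpha e^{-\tau|y|}\,d\tau}{1+2\tau^\alpha\cos(\pi\alpha/2)+\tau^{2\alpha}} .
$$
By Watson's lemma, $K''=O(|y|^{-3-\alpha})$ and
$$
K=\frac{\sin(\pi\alpha/2)}{\pi}\left[\frac{\Gamma(1+\alpha)}{|y|^{1+\alpha}}-\frac{2\cos(\pi\alpha/2)\,\Gamma(1+2\alpha)}{|y|^{1+2\alpha}}+O(|y|^{-1-3\alpha})\right].
$$
In $\int K(y-x)Q^3(x)\,dx$, expand $K$ to second order on $|x|\le|y|/2$. The linear term cancels because $Q$ is even. The region $|x|>|y|/2$ contributes $O(|y|^{-3-3\alpha})$. Hence $Q=K\int Q^3+O(|y|^{-3-\alpha})$. Since $1<\alpha<2$, this gives
$$
\rho(y)=c_1|y|^{-2-2\alpha}\big[1+c_2|y|^{-\alpha}+o(|y|^{-\alpha})\big],\qquad c_1,c_2>0. \tag{24}
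$$
Below we use the width $w=1/t$, so that $G_{aa}(t,0)=\int U''(wy)\rho(y)\,dy$. On any compact range of $\beta$, we have $S_{\beta\beta}=P_0'+O(\delta)>0$.

(i) Write $U=U_0+\eta U_1$, with $U_0=e^{-\xi^8}$ and $U_1=\xi^4e^{-\xi^8}$. This is a double well, since $U'=4\xi^3(\eta-2\xi^4-2\eta\xi^8)e^{-\xi^8}$. At $a=0$,
$$
G_{aa}=\eta A_1-A_0,\qquad A_0=-\int U_0''(wy)\rho\,dy,\qquad A_1=\int U_1''(wy)\rho\,dy .
$$
Since $U_0''=O(\xi^6)$, dominated convergence, Eq. (24), and integration by parts give, as $w\to0$,
$$
A_0\sim Cw^{1+2\alpha},\qquad wA_0'\sim(1+2\alpha)A_0,\qquad C=-2c_1(2+2\alpha)\int_0^\infty\frac{U_0'\,d\xi}{\xi^{3+2\alpha}}>0 .
$$
Similarly, $A_1\sim12w^2\int y^2\rho\,dy$ and $wA_1'\sim2A_1$. Thus, for each small $\eta$, $G_{aa}$ vanishes at a small width $w$ such that $\eta\sim{\rm const}\cdot w^{2\alpha-1}$. At this zero,
$$
w\,\partial_wG_{aa}=(1-2\alpha+o(1))A_0<0,
$$
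so $G_{aat}>0$. Furthermore, $|U_0''''|\le{\rm const}\cdot|\xi|^3$, and $\int|y|^3\rho\,dy<\infty$ because $\alpha>1$. Consequently,
$$
G_{aaaa}=\eta\,(24N+o(1))+O(w^3)>0,
$$
where we used $2\alpha-1<3$. For small $\delta$, Eq. (9) yields a nearby zero of $S_{aa}$, with $S_{aa\beta}<0$ and $S_{aaaa}<0$. Hence $\Delta<0$.

(ii) Take a smooth even function $B$, nonincreasing in $|\xi|$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Define
$$
M(w)=-w^{-1-2\alpha}\int B''(wy)\rho(y)\,dy .
$$
Then $M\to0$ as $w\to\infty$. For $p>0$, we have $-\int B''|\xi|^{-p}d\xi=-2p\int_1^2B'\xi^{-p-1}d\xi>0$. So Eq. (24) gives
$$
M(w)=M_0+M_1w^\alpha+o(w^\alpha)\quad(w\to0),\qquad M_0,M_1>0 .
$$
In particular, $M$ is bounded. For $b_j>0$ and $0<x_j\le1/2$, consider
$$
U=\sum_{j=1}^nb_j\left[B(\xi)-x_j^{3+2\alpha}B(\xi/x_j)\right]. \tag{25}
$$
This function is nondecreasing on $[0,1]$ and nonincreasing on $[1,\infty)$. By scaling,
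$$
w^{-1-2\alpha}G_{aa}(1/w,0)=Z_n(w)\equiv\sum_{j=1}^nb_j\left[M(w/x_j)-M(w)\right].
$$
Each bracket is bounded by $2\sup|M|$. As $w\to0$, it behaves as $M_1(x_j^{-\alpha}-1)w^\alpha$, so it tends to zero through positive values. As $x_j\to0$ at fixed $w$, it tends to $-M(w)$.

We choose the parameters by induction, starting from $Z_0=0$. Suppose that $Z_j$ has the signs $-,+,\dots,-,+$ at points $w_1>\dots>w_{2j}$. Make four choices in turn:

1. Take $b_{j+1}$ so small that the new term cannot change these signs, whatever $x_{j+1}$ is.
2. Take a smaller width $w_{2j+1}$ at which $Z_j<b_{j+1}M$. This is possible because $Z_j\to0$ and $M\to M_0$ as $w\to0$.
3. Take $x_{j+1}$ so small that $Z_{j+1}(w_{2j+1})<0$.
4. Take a still smaller width $w_{2j+2}$ at which all the brackets are positive.

After $n$ steps, add a small positive multiple of $\xi^2e^{-\xi^2}$ to Eq. (25). This makes $U$ a double well with $\xi_m=1$, and preserves the $2n$ signs.

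Put $\beta_j=\frac12w_j^{-\alpha}$. For small $\delta$, the values $S_{aa}(\beta_j,0)$ have the signs $+,-,+,\dots$, so Lemma 1 gives the alternating stability. For each small $a\ne0$, the function $S_a/a$ changes sign on every interval $(\beta_j,\beta_{j+1})$. Its zeros are asymmetric solitons, which accumulate on the symmetric family as $a\to0$. ∎

Neither effect occurs in this weak-potential regime when $\alpha=2$, where Lemma 1 also applies. In that case $\rho=2\,{\rm sech}^2y$. Put $g=-\rho'>0$ for $y>0$. The ratio $g''/g=4-12\,{\rm sech}^2y$ increases, while $yg'/g=y(\coth y-3\tanh y)$ decreases. At $a=0$,
$$
G_{aa}=2t^2\int_0^\infty U'(\xi)\,g(t\xi)\,d\xi,\qquad G_{aaaa}=2t^4\int_0^\infty U'(\xi)\,g''(t\xi)\,d\xi .
$$
For a double well, $U'$ changes sign once on $(0,\infty)$, from positive to negative. So every zero of $G_{aa}$ has $G_{aat}>0$ and $G_{aaaa}<0$. There is thus at most one such zero, and $\Delta>0$ there for small $\delta$.

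## IV. Conclusion

We have proved that SSB of Kerr solitons in the NLFSE with a linear double-well potential can be subcritical at every Lévy index $1\le\alpha<2$. For two narrow, weak Gaussian wells, the type of the pitchfork changes across the tricritical line (18). At $\alpha=1$, the ground state switches discontinuously at a power below the bifurcation point. For every $1<\alpha<2$, the algebraic tail of the soliton allows subcritical branching, as well as any prescribed number of stability changes, in suitable double wells.

These results do not contradict the diagrams computed in Ref. [7], whose parameters correspond to $\delta\gtrsim5$ and $d<1.5$. They show that the general conclusion drawn from those diagrams does not hold throughout the model.

Our theorems concern the self-focusing nonlinearity and weak potentials, and we have not estimated the thresholds on $d$ and $\delta$. Natural next steps are to follow the tricritical line to deep wells, and to decide whether the antisymmetric solitons of the defocusing equation can also bifurcate subcritically.
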